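\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,booktabs,longtable,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{classlist}[theorem]{Classification list}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KKK}{\mathcal K}
\newcommand{\OOO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\fr}{{\bullet}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Locally factorial Fano varieties of Picard number two]{On locally factorial Fano varieties\\ of complexity one and Picard number two}
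\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all locally factorial Fano varieties of Picard number two with a torus action of complexity one, in every dimension and with no condition on the Cox ring.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the classification of complex Fano varieties $X$ with a torus action of \emph{complexity one}, that is, an effective action of a torus of dimension $\dim(X)-1$.

For Picard number two, the model is Kleinschmidt's description~\cite{Kl} of the smooth toric varieties, which Berchtold and Hausen~\cite{BeHa} recast in terms of the generator degrees of the Cox ring. Fahrner, Hausen and Nicolussi~\cite{FaHaNi} obtained the analogue for smooth varieties of complexity one. B\"auerle and Mauz~\cite{BaMa}, see also~\cite{Ba}, passed to the much larger class of locally factorial varieties. They list $447$ sporadic Fano varieties and $106$ infinite series under two assumptions: the dimension is four, and the Cox ring has a single relation.

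We remove both assumptions. To state the result, let $m_1,\dots,m_N$, where $N\ge3$, be pairwise coprime monomials of total degree at least two in $\CC[T_1,\dots,T_r]$, and let $P_1,\dots,P_N\in\CC^2$ be pairwise linearly independent. Set
\begin{equation}\label{eq:R}
R\ :=\ \CC[T_1,\dots,T_r]\big/\big\langle \textstyle\sum c_im_i;\ c\in\CC^N,\ \sum c_iP_i=0\big\rangle .
\end{equation}
This is a complete intersection with $N-2$ trinomial relations. It is factorial if and only if
\begin{itemize}
\item[(U)] the numbers $\ell_i:=\gcd(\text{exponents of }m_i)$ are pairwise coprime.
\end{itemize}
Let $z_1^{e_1},\dots,z_p^{e_p}$ be those $m_i$ that involve only one variable. We call the other $m_i$ \emph{mixed} and the variables other than $z_1,\dots,z_p$ \emph{ordinary}. A variable occurring in no $m_i$ is \emph{free}. Put
\[
q:=N-p,\qquad e:=e_1\cdots e_p,\qquad \kappa:=N-2-\frac1{e_1}-\dots-\frac1{e_p}.
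\]

\begin{construction}\label{con:types}
Assume (U). Grade $R$ by $\ZZ^2$ so that the variables are homogeneous, all $m_i$ have the same degree $\mu=(\mu_1,\mu_2)$, and the ordinary variables are as in one of the following types.

\smallskip\noindent\emph{Type A.} They are $x_1,\dots,x_s$ of degree $(1,0)$, where $s\ge2$, and $y_1,\dots,y_t$ of degrees $(-a_j,1)$. Moreover, one of the following holds:
\begin{itemize}
\item $q\ge2$, \ $t\ge2$ and $\min(a_1,\dots,a_t)=0$;
\item $q=1$, \ $\mu=(e,0)$, \ $t\ge2$ and $\min(a_1,\dots,a_t)=0$;
\item $q=1$, \ $\mu=e\cdot(-a_0,1)$, \ $t\ge1$ and $\min(a_0,a_1,\dots,a_t)=0$.
\end{itemize}

\noindent\emph{Type B.} They are $x_0,\dots,x_s,y_0,\dots,y_t$, where $s,t\ge1$, and for some $a,b\ge1$
\[
\deg x_0=(1,0),\quad \deg y_0=(-b,1+ab),\quad \deg x_i=(1,-a),\quad \deg y_j=(0,1)
\]
for $i,j\ge1$. We have $q\ge2$ and $m_1=x_0^\alpha y_0^\beta$ with $\alpha,\beta\ge1$. If $q=2$, then $e=1+ab$.

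\smallskip\noindent\emph{Type C.} We have $q=2$, the mixed monomials are $x_1^{\alpha_1}y_1^{\beta_1}$ and $x_2^{\alpha_2}y_2^{\beta_2}$, and
\[
\deg x_1=(1,0),\quad \deg y_1=(-b,e),\quad \deg x_2=(e,-a),\quad \deg y_2=(0,1),
\]
where $a,b\ge1$ and $ab=e^2-1$. In addition there are $s\ge0$ free variables $x_3,\dots,x_{s+2}$ of degree $(1,-c)$, where $bc=e-1$ if $s>0$.

\smallskip\noindent
We write $X(R)$ for the GIT quotient of $\Spec R$ by $(\CC^*)^2$ with respect to a general weight in the positive quadrant.
\end{construction}

\begin{mainthm}\label{thm:main}
The non-toric locally factorial rational projective varieties of Picard number two with a torus action of complexity one are precisely the varieties $X(R)$ of types A, B and C. The variety $X(R)$ has dimension $r-N$ and Cox ring $R$, and its ample cone is the open positive quadrant.

The non-toric locally factorial Fano varieties of Picard number two with a torus action of complexity one are precisely the $X(R)$
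\begin{enumerate}
\item of type A with \ $s>a_1+\dots+a_t+\kappa\mu_1$ \ and \ $t>\kappa\mu_2$,
\item of type B with \ $s\ge b+\kappa\mu_1$ \ and \ $t\ge a(s-b)+\kappa\mu_2$.
\end{enumerate}
\end{mainthm}

Proposition~\ref{prop:iso} tells when two of these varieties are isomorphic. In the smooth case the Cox ring has at most two relations~\cite[Thm.~1.1]{FaHaNi}. In our setting the sharp bound is the following.

\begin{theorem}\label{thm:rel}
The Cox ring of a non-toric locally factorial Fano variety of dimension $d$ and Picard number two with a torus action of complexity one has at most $d-2$ relations. For every $d\ge4$, equality holds precisely for the five $(d-3)$-parameter families of Classification list~\ref{list:max}.
\end{theorem}

In dimension four we solve the inequalities of the Main Theorem.

\begin{theorem}\label{thm:four}
Up to isomorphy, the non-toric locally factorial Fano fourfolds of Picard number two with an effective action of a three-dimensional torus are the five one-parameter families, the $406$ sporadic varieties and the $15$ infinite series of Classification lists~\ref{list:max} to~\ref{list:series}.
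\end{theorem}

The five families are the cases with more than one relation; the first of them is the smooth No.~13 of~\cite{FaHaNi}. Our series are coarser than those of~\cite{BaMa} and contain some of its sporadic cases, so the numbers cannot be compared directly. Theorem~\ref{thm:four} also adds to the case of a single relation: it provides infinitely many such fourfolds that are absent from~\cite{BaMa}, see Remark~\ref{rem:compare}.

As in~\cite{FaHaNi,HLM,BaMa}, we split the generator degrees along an ample class and test local factoriality at points with few non-zero Cox coordinates. Instead of going through the constellations of the degrees, we set the $z_i$ aside and count the monomials $x^\alpha y^\beta$ whose variables lie on opposite sides and have degrees not forming a lattice basis. There are zero, one or two of them, and this gives the three types.

Section~\ref{sec:back} collects the facts on Cox rings that we use. Section~\ref{sec:rat} shows that our Fano varieties are rational and have Picard group $\ZZ^2$. Theorems~\ref{thm:main} and~\ref{thm:rel} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. The lists are in Section~\ref{sec:lists}.

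\section{Background on Cox rings}\label{sec:back}

Let $R$ be as in~\eqref{eq:R} and put $\bar X:=\Spec R$. The origin is a singular point of $\bar X$ of embedding dimension $r$, so $N-2$ is the least possible number of relations. Let $K_0$ be the quotient of $\ZZ^r$ by the differences of the exponent vectors of the $m_i$. This group has rank $r-N+1=\dim(R)-1$. It defines the finest grading of $R$ in which the variables are homogeneous and the $m_i$ have a common degree.

\begin{theorem}\label{thm:HH}
See \cite[Thms.~1.1, 1.4, 1.5]{HaHe} and \cite{HaSu}.
\begin{enumerate}
\item The ring $R$ is factorial if and only if $K_0$ is torsion-free, and this is equivalent to {\rm(U)}. In this case the variables are pairwise non-associated primes.
\item Let $X$ be a non-toric normal rational projective variety with a torus action of complexity one and $K:=\Cl(X)$. Then the Cox ring of $X$ is of the form~\eqref{eq:R}, the variables are pairwise non-associated $K$-primes, and the grading is induced by an epimorphism $K_0\to K$ with torsion-free kernel. If $K$ is torsion-free, then $R$ is factorial.
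\end{enumerate}
\end{theorem}

A \emph{support} is the set of variables that do not vanish at a given point of $\bar X$. We say that a set of variables \emph{covers} $m_i$ if it contains all variables of $m_i$. The following description is well known.

\begin{lemma}\label{lem:supp}
A set of variables is a support if and only if it covers none or at least $N-1$ of the monomials $m_i$.
\end{lemma}

\begin{proof}
A point lies in $\bar X$ if and only if the $m_i$ take the values $\xi(P_i)$ there, for some linear form $\xi$ on $\CC^2$. A non-zero $\xi$ vanishes on at most one $P_i$, and we can choose it to vanish on any given one or on none.
\end{proof}

Suppose that $R$ is graded by a quotient $K$ of $K_0$ of rank two, and that the grading is \emph{pointed}: the degrees of the variables lie in an open half plane of $K_\QQ$. Let $u$ be a class in the cone they generate which is \emph{general}, meaning proportional to none of them. The line $\QQ u$ divides the variables into two \emph{sides}. A support is \emph{relevant} if it meets both sides. We write $X(R,u)$ for the GIT quotient of $\bar X$ by $\Spec\CC[K]$ with respect to $u$, and consider the condition
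\begin{itemize}
\item[(L)] each side contains at least two variables, and the degrees of every relevant support generate $K$ as a group.
\end{itemize}
Since all variables but one always form a support, (L) implies that any $r-1$ of the degrees generate $K$ and that $u$ is interior to the moving cone. The general theory thus takes the following form.

\begin{proposition}\label{prop:ADHL}
See \cite[Sec.~3.2.1, Cor.~3.3.1.8, Props.~3.3.2.9, 3.3.3.2]{ADHL}.
\begin{enumerate}
\item Let $X$ as in Theorem~\ref{thm:HH} be locally factorial of Picard number two and let $u$ be a general ample class. Then the grading is pointed, $X\cong X(R,u)$, and {\rm(L)} holds.
\item Let $K=\ZZ^2$ and assume {\rm(U)} and {\rm(L)}. Then $X(R,u)$ is a locally factorial projective variety of dimension $r-N$ with class group $K$ and Cox ring $R$. Its ample cone is the intersection of the interiors of the cones spanned by the degrees of the relevant supports. Its anticanonical class is
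\begin{equation}\label{eq:K}
-\KKK\ =\ \sum_{i=1}^r\deg T_i-(N-2)\mu\ =\sum_{T_i\ \mathrm{ordinary}}\deg T_i-\kappa\mu .
\end{equation}
\end{enumerate}
\end{proposition}

In the second situation the torus $H_0:=\Spec\CC[K_0]$ acts freely on the open subset of $\bar X$ where no variable vanishes. The fibres of $m_1/m_2$ on this set are reduced and are exactly the orbits. Hence $X(R,u)$ is rational and $H_0/(\CC^*)^2$ acts on it with complexity one. It is not toric, because $R$ is not a polynomial ring.

\section{Rationality and Picard group}\label{sec:rat}

This section provides two facts needed to start the classification. The first is rationality, which requires an argument because our varieties need not be log terminal. Its first step is a case of a known property of the Albanese map of a locally factorial variety, compare~\cite{BGS}; we give a direct proof.

\begin{proposition}\label{prop:rat}
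Every locally factorial Fano variety $X$ with an action of a torus $T$ of complexity one is rational.
\end{proposition}

\begin{proof}
Let $\pi\colon X\dashrightarrow C$ be the rational quotient, where $C$ is a smooth projective curve. Then $X$ is birational to $C\times T$. Suppose that $C$ has positive genus. For $c$ outside a finite set $\Sigma\subseteq C$, the fibre of the graph of $\pi$ over $c$ is an invariant prime divisor $D_c$ of $X$, with multiplicity one.

Assume that $\pi$ is not defined at $x\in X$. By Zariski's main theorem the graph contains $\{x\}\times C$, so every $D_c$ contains $x$. On an invariant affine neighbourhood of $x$ the ideal of $D_c$ is generated by semi-invariants. As $D_c$ is Cartier, one of them, say $f_c$, generates it at $x$. Uncountably many $f_c$ have the same weight. For two of these, $f_c/f_{c'}$ is a rational function on $C$ whose divisor on $C\setminus\Sigma$ is $c-c'$. So uncountably many points of $C$ have their classes in one coset of the countable subgroup of $\Pic(C)$ generated by $\Sigma$. This is impossible in positive genus.

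Thus $\pi$ is a morphism, and $X$ is covered by invariant affine open sets with a non-constant invariant function. Affine varieties of complexity one with such a function are toroidal and have rational singularities~\cite[Sec.~5]{LiSu}. For a resolution $f\colon Y\to X$, Kawamata--Viehweg vanishing now gives
\[
H^1(X,\OOO_X)\ =\ H^1(Y,\omega_Y\otimes f^*\omega_X^{-1})\ =\ 0 .
\]
But $H^1(C,\OOO_C)\neq0$ embeds into this space by the Leray spectral sequence, a contradiction.
\end{proof}

The second fact is a counterpart of \cite[Prop.~3.1]{BaMa}. As there, we look for a relevant support with two elements.

\begin{proposition}\label{prop:pic}
Let $X$ as in Theorem~\ref{thm:HH} be locally factorial of Picard number two. Then $q\ge1$, we have $K\cong\ZZ^2$, and {\rm(U)} holds.
\end{proposition}

\begin{proof}
Fix a general ample class $u\notin\QQ\mu$. There are two variables $x,x'$ on the side opposite to $\mu$, and they are ordinary.

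Suppose $q=0$. Then $\{x,z_2,\dots,z_N\}$ is a relevant support, so $\deg z_1$ is an integral combination of its degrees. The coefficient of $\deg x$ vanishes, because all other degrees lie on $\QQ\mu$. Hence the kernel of $K_0\to K$ contains an element $[z_1]-\sum_{i\ge2}b_i[z_i]$. The $[z_i]$ generate a group of rank one whose image in $K$ has rank one. So this element is torsion, and hence zero by Theorem~\ref{thm:HH}. On the other hand, it has non-zero image under the homomorphism $K_0\to\ZZ/e_1\ZZ$ sending $[z_1]$ to $1$ and the classes of all other variables to $0$. Therefore $q\ge1$.

A mixed monomial has a variable $y$ on the side of $\mu$. One of $\{x,y\}$ and $\{x',y\}$ covers no monomial and is thus a relevant support. So $K$ has rank two and two generators. Condition (U) follows from Theorem~\ref{thm:HH}.
\end{proof}

\section{Proof of the main result: Arbitrary dimension}\label{sec:proof}

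We first fix the notation.

\begin{setting}\label{set}
The ring $R$ satisfies (U) and has a pointed $\ZZ^2$-grading, and $u\notin\QQ\mu$ is a general class. Let $\XX$ and $\YY$ be the sets of ordinary variables on the two sides, named so that
\[
[x,y]\ :=\ \det(\deg x,\deg y)\ >\ 0\qquad\text{for } x\in\XX,\ y\in\YY .
\]
A monomial $m_i=x^\alpha y^\beta$ with $x\in\XX$, $y\in\YY$ and $\alpha,\beta\ge1$ is \emph{exceptional} if $[x,y]\ge2$. By \emph{reflecting} we mean reversing the orientation of $\ZZ^2$, which exchanges $\XX$ and $\YY$. As the $e_i$ are pairwise coprime, $\nu:=\mu/e$ lies in $\ZZ^2$. For $p\ge1$ it generates the same group as the degrees of the $z_i$.
\end{setting}

\begin{lemma}\label{lem:index}
In Setting~\ref{set}, let $q=2$ and let $x^\alpha y^\beta$ be exceptional. Then $\{x,y,z_1,\dots,z_p\}$ is a relevant support. Its degrees generate $\ZZ^2$ if and only if $[x,y]=e$.
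\end{lemma}

\begin{proof}
The set covers $N-1$ monomials. We have $e\nu=\alpha\deg x+\beta\deg y$, and $\gcd(\alpha,\beta,e)=1$ by (U). So $\nu$ has order $e$ in $\ZZ^2/\langle\deg x,\deg y\rangle$, a group of order $[x,y]$.
\end{proof}

\begin{proposition}\label{prop:nec}
In Setting~\ref{set}, assume {\rm(L)} and $q\ge1$. Then, in suitable coordinates, $R$ is of type A, B or C and $u$ lies in the open positive quadrant.
\end{proposition}

\begin{proof}
Let $x\in\XX$ and $y\in\YY$. If $\{x,y\}$ covers no monomial, then it is a relevant support. Therefore
\begin{equation}\label{eq:det}
[x,y]=1\quad\text{unless $x$ and $y$ form an exceptional monomial.}
\end{equation}
We also use the following observation.
\begin{itemize}
\item[($*$)] If $w\ne w'$ and $\det(w,v)=\det(w',v)=1$, then $w,w'$ are linearly independent, and so they determine $v$.
\end{itemize}
In each case below, $(1,0)$ and $(0,1)$ will be effective classes on opposite sides of $u$. This gives the claim on $u$.

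\smallskip\noindent\emph{Case: $q=1$.}
We may assume that $\mu$ lies on the side of $\YY$. Then $|\XX|\ge2$ and $\YY\neq\emptyset$. For $x\in\XX$ the support $\{x,z_1,\dots,z_p\}$ is relevant, so $\det(\deg x,\nu)=1$.

Suppose that the mixed monomial $x^\alpha y^\beta$ is exceptional, and put $G:=\ZZ^2/\langle\deg x,\deg y\rangle$. For each $i$, the variables $x$, $y$ and $z_j$ with $j\ne i$ form a relevant support. Since $e_j\deg z_j=\mu$ vanishes in $G$, the number $e/e_i$ annihilates $G$. These numbers have no common prime divisor, so $G=0$, a contradiction.

By \eqref{eq:det} and ($*$), either all variables of $\XX$ have the same degree, or all variables of $\YY$ have degree $\nu$. In the first case take the common degree to be $(1,0)$. Then $\nu$ and the degrees of $\YY$ have second coordinate one, and a shear gives the third form of type~A. In the second case we reflect, take $\nu=(1,0)$, and obtain the second form.

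\smallskip
From now on let $q\ge2$. Each mixed monomial has a variable on the side of $\mu$, and the other side contains only ordinary variables. Thus $|\XX|,|\YY|\ge2$.

\smallskip\noindent\emph{Case: no exceptional monomial.}
By \eqref{eq:det} and ($*$), the degree is constant on $\XX$ or on $\YY$. After reflecting if necessary, we obtain type~A as before.

\smallskip\noindent\emph{Case: exactly one exceptional monomial $x_0^\alpha y_0^\beta$.}
Take $x\in\XX\setminus\{x_0\}$ and $y\in\YY\setminus\{y_0\}$. By \eqref{eq:det} we have $\deg x\ne\deg x_0$ and $\deg y\ne\deg y_0$. So ($*$) shows that $\deg x$ and $\deg y$ do not depend on the choice of $x$ and $y$. Choose coordinates with $\deg x_0=(1,0)$ and $\deg y=(0,1)$. Then \eqref{eq:det} yields $\deg x=(1,-a)$ and $\deg y_0=(-b,1+ab)$, where
\[
a=\det(\deg x,\deg x_0),\qquad b=\det(\deg y,\deg y_0),\qquad ab=[x_0,y_0]-1>0 .
\]
Reflecting replaces $(a,b)$ by $(-b,-a)$, so we may assume $a,b\ge1$. Together with Lemma~\ref{lem:index}, this is type~B.

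\smallskip\noindent\emph{Case: at least two exceptional monomials.}
Let $x_i^{\alpha_i}y_i^{\beta_i}$, $i=1,2$, be exceptional and put $\delta_i:=[x_i,y_i]$. Using \eqref{eq:det}, choose coordinates with
\[
\deg x_1=(1,0),\quad \deg y_1=(-b,\delta_1),\quad \deg x_2=(\delta_2,-a),\quad \deg y_2=(0,1).
\]
Then $[x_2,y_1]=1$ means $ab=\delta_1\delta_2-1$. Exchanging the two monomials changes the sign of $a=\det(\deg x_2,\deg x_1)$, so we may assume $a,b\ge1$.

By \eqref{eq:det}, a further variable of $\XX$ has degree $(1,-c)$ with $bc=\delta_1-1$, and a further variable of $\YY$ has degree $(-c',1)$ with $ac'=\delta_2-1$. If both existed, we would get $ab\le(\delta_1-1)(\delta_2-1)$, which is false. Reflecting and renumbering if necessary, we may thus assume $\YY=\{y_1,y_2\}$. The further variables have negative second coordinate, whereas $\mu_2=\beta_1\delta_1>0$. So they are free and $q=2$. Lemma~\ref{lem:index} gives $\delta_1=\delta_2=e$, and we have type~C.
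\end{proof}

\begin{proposition}\label{prop:suff}
Let $R$ be of type A, B or C and let $u$ be general in the positive quadrant. Then {\rm(L)} holds, and the ample cone of $X(R,u)$ is the open positive quadrant.
\end{proposition}

\begin{proof}
The set $\XX$ consists of the $x$-variables and $\YY$ of the $y$-variables. From the given degrees one reads off that the grading is pointed, that each side has at least two variables and that \eqref{eq:det} holds. Moreover, the cone spanned by the degrees of any $x\in\XX$ and $y\in\YY$ contains the quadrant. Let $F$ be a relevant support.

Let $q\ge2$. If $F$ contains some $z_i$, then it covers a mixed monomial by Lemma~\ref{lem:supp}. So the ordinary variables of $F$ always span the same cone as $F$, and $F$ meets both $\XX$ and $\YY$. As each variable lies in at most one monomial, $F$ contains a pair with $[x,y]=1$, unless its ordinary variables are just the two variables of an exceptional monomial. In that case Lemma~\ref{lem:supp} shows that $q=2$ and that $F$ contains all $z_i$. Then its degrees generate $\ZZ^2$ by Lemma~\ref{lem:index}.

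Let $q=1$. If $F$ meets $\XX$ and $\YY$, it contains a pair with $[x,y]=1$. Otherwise $F$ has no ordinary variable on the side of $\mu$. Then it contains some $z_i$ and does not cover the mixed monomial, so it contains all $z_i$. Now $\nu$ and the degree of any variable on the other side form a lattice basis whose cone contains the quadrant.

Thus (L) holds and the ample cone contains the open quadrant. For equality we need a relevant support that spans the quadrant. Take $\{x_0,y_1\}$ in type~B and $\{x_1,y_2\}$ in type~C. In type~A, if $a_j=0$ for some $j\ge1$, then one of $\{x_1,y_j\}$ and $\{x_2,y_j\}$ will do. Otherwise $a_0=0$, and we take $\{x_1,z_1,\dots,z_p\}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
The first part follows from Propositions~\ref{prop:ADHL}, \ref{prop:pic}, \ref{prop:nec} and~\ref{prop:suff}. By Proposition~\ref{prop:rat}, it covers all the Fano varieties in question. The vector $\kappa\mu$ is integral, and \eqref{eq:K} gives
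\[
-\KKK+\kappa\mu\ =\
\begin{cases}
(s-a_1-\dots-a_t,\ t)&\text{in type A,}\\
(s+1-b,\ t+1-a(s-b))&\text{in type B,}\\
(1+e-b+s,\ 1+e-a-sc)&\text{in type C.}
\end{cases}
\]
For types A and B, positivity of the two coordinates of $-\KKK$ is the stated condition.

In type~C we have $\mu=e\cdot(\alpha_2,\beta_1)$ and $\kappa e=\sum(e-e/e_i)\ge e-1$. If the second coordinate of $-\KKK$ is positive, then $a+sc\le1$. This forces $a=1$, $s=0$ and $b=e^2-1\ge3$. The first coordinate is then at most $2-b<0$. So type~C is never Fano.
\end{proof}

We turn to isomorphisms. The argument via maximal tori is standard; compare \cite{AHHL} and \cite[Prop.~3.4]{BaHa}.

\begin{proposition}\label{prop:iso}
We have $X(R)\cong X(R')$ if and only if the data of $R'$ arise from those of $R$ by renumbering variables and monomials, applying an automorphism of $\PP^1$ to the points $[P_i]$, and possibly exchanging the two coordinates of $\ZZ^2$. The type is an invariant. The exchange does not occur in type~B, and in type~A it occurs only for $a_1=\dots=a_t=0$.
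\end{proposition}

\begin{proof}
Rescaling the $P_i$ amounts to rescaling variables, so the condition is sufficient. Conversely, an isomorphism of the varieties gives a graded isomorphism $\psi\colon R\to R'$. The accompanying automorphism of $\ZZ^2$ preserves the ample cone, so it is the identity or the exchange.

The degree preserving automorphisms of $R$ form a linear algebraic group, and $H_0$ is a maximal torus in it. Indeed, otherwise $\bar X$ would be factorial and toric, hence smooth. By conjugacy of maximal tori we may assume that $\psi$ respects the finest gradings. It then maps the field of invariants $\CC(m_1/m_2)$ onto $\CC(m_1'/m_2')$. By unique factorization it maps the pencil $\langle m_1,m_2\rangle_\CC$ onto $\langle m_1',m_2'\rangle_\CC$.

By the description of the $H_0$-orbits in Section~\ref{sec:back}, the $K_0$-homogeneous primes are, up to scalars, the variables and the members of the pencil other than the $m_i$. Thus the variables are the homogeneous primes outside the pencil, and the $m_i$ are the members of the pencil that are not prime. So $\psi$ matches variables and monomials up to scalars. As $m_i\mapsto P_i$ identifies the pencil with $\CC^2$, the condition is necessary.

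The type is given by the number of exceptional monomials. The last assertion is read off from the degrees.
\end{proof}

The following parameters for type~A are convenient in computations.

\begin{remark}\label{rem:levels}
Let $R$ be of type~A with $\mu_2>0$. The \emph{level} of $y_j$ is $k_j:=\mu_1+a_j\mu_2$. The levels are divisible by $e$ and pairwise congruent modulo $\mu_2$. Together with $\mu_2$ they determine the grading, because
\[
\mu_1=\min(k_1,\dots,k_t)\ \text{ if } q\ge2,\qquad \mu_1=\min(0,k_1,\dots,k_t)\ \text{ if } q=1 .
\]
Let $l_{ij}$ be the exponent of $y_j$ in the mixed monomial $m_i$, and let $n_i$ be the total degree of $m_i$ in the $x$-variables. Then $\deg m_i=\mu$ means
\begin{equation}\label{eq:n}
\sum_j l_{ij}=\mu_2,\qquad n_i\ =\ \mu_1+\sum_j l_{ij}a_j\ =\ \frac1{\mu_2}\sum_j l_{ij}k_j .
\end{equation}
With $\iota:=t-\kappa\mu_2$, the Fano condition becomes
\begin{equation}\label{eq:F}
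\iota\ge1,\qquad k_1+\dots+k_t-\iota\mu_1\ \le\ (s-1)\mu_2 .
\end{equation}
\end{remark}

\begin{remark}\label{rem:B}
In type~B we have $\mu=(\alpha-b\beta,\ \beta(1+ab))$. Each mixed monomial other than $m_1$ has degree $\mu_1$ in $x_1,\dots,x_s$ and degree $\mu_2+a\mu_1$ in $y_1,\dots,y_t$. In particular $\mu_1\ge0$ and $\mu_2\ge2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
We have to show $N\le d$ and to find the cases with $N=d\ge4$. There are $d+q$ ordinary variables, so
\[
\varepsilon\ :=\ d-q\ =\ \#\{\text{free variables}\}+\sum_{m_i\text{ mixed}}\big(\#\{\text{variables of }m_i\}-2\big)\ \ge\ 0 .
\]
Put $h:=\mu_2$ if $\mu_2>0$, and $h:=\mu_1$ otherwise. This is a positive multiple of $e$. In type~A, one of $s,t$ exceeds $\kappa h$ and the other is at least two. In type~B we have $t\ge\kappa h$ and $s\ge1$. In both types we obtain
\begin{equation}\label{eq:d}
\kappa h\ \le\ d+q-3 .
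\end{equation}
If $\mu_2=0$, then all $y_j$ are free, and so $\varepsilon\ge2$.

\smallskip\noindent\emph{Case: $p\ge2$.}
Here $e\ge6$ and $\kappa\ge q-\frac56+\frac{p-2}2$. So \eqref{eq:d} gives $d-N\ge4q+2p-8\ge0$. If $d=N$, then $(q,p)=(1,2)$ and $d=3$.

\smallskip\noindent\emph{Case: $p=1$.}
Assume $N>d$ or $N=d\ge4$. Then either $\varepsilon=0$, or $\varepsilon=1$ and $q\ge3$. As $\kappa e=(q-1)e-1$, inequality~\eqref{eq:d} forces $e=\mu_2=2$. Thus $\kappa\mu_2=2q-3$.

In type~A, a monomial $x^\alpha y^2$ would have even $\alpha$ by \eqref{eq:n}, contrary to (U). So the monomials in two variables have the form $yy'$. Since $s\ge2$, we must have $\varepsilon=1$, $s=2$ and a monomial $x_1^\alpha x_2^\beta y_1^2$. Then $\iota=2$ and $k_1=\alpha+\beta$, and the two levels of each $yy'$ add up to zero. Hence $\mu_1\le0$, and \eqref{eq:F} reads $\alpha+\beta-2\mu_1\le2$. So $\alpha=\beta=1$ and $\mu_1=0$, which is family F4.

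In type~B we get $a=b=\beta=1$. From $t\ge s+2q-4$ and $s+t\le2q-1$ we obtain $s=1$. Hence $\mu_1=0$ and $\alpha=1$. So $x_1$ is free, $\varepsilon=1$, and we have F5.

\smallskip\noindent\emph{Case: $p=0$.}
Here $N=q\le d$. Assume $q=d\ge4$. Then $\varepsilon=0$ and $\kappa=d-2$, and \eqref{eq:d} gives $\mu_2\in\{1,2\}$. In type~B we would have $\mu_1>0$, as $x_1$ is not free. Then $t=d-1$, contradicting $t\ge2(d-2)$. So $R$ is of type~A.

If $\mu_2=1$, the monomials are $x_i^{k_i}y_i$, say with $1\le k_1\le\dots\le k_d$. Now \eqref{eq:F} reads $(k_2-k_1)+\sum_{i\ge3}(k_i-1)\le1$. This gives F1 and F2.

If $\mu_2=2$, there are $s$ monomials $x_i^{k_i}y_i^2$ and $d-s$ monomials $yy'$. We have $\iota=4-s$, so $s\in\{2,3\}$. The levels are odd by (U), and thus $\mu_1\le-1$, since $d>s$. So \eqref{eq:F} gives
\[
4\ \le\ k_1+\dots+k_s-(4-s)\mu_1\ \le\ 2(s-1).
\]
Hence $s=3$, $k_1=k_2=k_3=1$ and $\mu_1=-1$, which is F3.

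\smallskip
Conversely, F1 to F5 satisfy the conditions of Main Theorem~\ref{thm:main}. By Proposition~\ref{prop:iso} they are disjoint, and each depends on $d-3$ parameters.
\end{proof}

\section{Proof of the main result: Dimension four}\label{sec:four}

We prove Theorem~\ref{thm:four}. In view of Theorem~\ref{thm:rel}, it remains to treat $d=4$ and $N=3$. The relation may be taken to be $m_1+m_2+m_3$. For $q=3$ we have $e=\kappa=1$. For $q=2$ we have $\kappa=1-1/e$. For $q=1$, inequality~\eqref{eq:d} gives $e_1e_2-e_1-e_2\le2$, so $\{e_1,e_2\}=\{2,3\}$ and $\kappa=1/6$.

\begin{proposition}\label{prop:fourB}
The Fano fourfolds $X(R)$ of type~B with $N=3$ are the $21$ varieties of Classification list~\ref{list:B}.
\end{proposition}

\begin{proof}
We have $s+t=q+2$ and use Remark~\ref{rem:B}.

Let $q=3$. If $\mu_1=0$, then $m_2,m_3$ involve only $y$-variables. So $(s,t)=(1,4)$, and the Fano condition means $b=1$ and $\beta(1+a)\le4$. If $\mu_1>0$, it gives $s\ge2$ and $t\ge3$. Equality must hold in both, and so $a=b=\beta=\mu_1=1$.

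Let $q=2$. Then $\kappa\mu_2=\beta ab$, and $\beta$ is coprime to $e=1+ab$ by (U). If $\mu_1=0$, then $t\ge2$. For $(s,t)=(1,3)$ the Fano condition means $b=1$ and $\beta a\le3$. For $(s,t)=(2,2)$ it means $a=\beta=1$ and $b\le2$. If $\mu_1>0$, it gives $s,t\ge2$ and then $a=b=\beta=1$ and $\mu_1=2$.

In each case the list contains all trinomials of degree $\mu$ with the given $m_1$ and $e$ that satisfy (U).
\end{proof}

In type~A we have $s+t=q+4$. For $q=2$, inequality~\eqref{eq:d} leaves
\begin{equation}\label{eq:pairs}
\begin{array}{c|ccccc}
(e,h)&(2,2)&(3,3)&(2,4)&(4,4)&(2,6)\\\hline
\kappa h&1&2&2&3&3
\end{array}
\end{equation}

\begin{proposition}\label{prop:fourA0}
The Fano fourfolds $X(R)$ of type~A with $N=3$ and $\mu_2=0$ are the $17$ varieties of Classification list~\ref{list:A0}.
\end{proposition}

\begin{proof}
The mixed monomials involve only $x$-variables, so $s\ge2q$. Thus $(q,s,t)$ is one of $(2,4,2)$, $(1,3,2)$ and $(1,2,3)$. For $q=2$ the pair $(e,\mu_1)$ appears in \eqref{eq:pairs}, and for $q=1$ we have $\mu_1=6$. Condition (U) leaves the listed trinomials, and the Fano condition is $\sum a_j<s-\kappa\mu_1$.
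\end{proof}

\begin{setting}\label{set:shape}
Let $R$ be of type~A with $d=4$, $N=3$ and $\mu_2>0$. The \emph{shape} of $R$ records the $y$-exponents of the mixed monomials, with a bullet for each free $y$-variable. For example, $(13|4)\fr$ says that $m_1$ and $m_2$ have $y$-parts $y_1y_2^3$ and $y_3^4$, and that $y_4$ is free. By Remark~\ref{rem:levels}, $R$ is given by
\begin{itemize}
\item the number $e$ and the shape;
\item levels $k=(k_1,\dots,k_t)$, divisible by $e$ and congruent modulo $\mu_2$, such that the numbers $n_i$ from \eqref{eq:n} are non-negative;
\item for each mixed $m_i$, a partition of $n_i$, giving its $x$-exponents.
\end{itemize}
The partitions must have at most $s$ parts altogether, each mixed monomial must get at least two variables, and (U) must hold.

To account for the exchange in Proposition~\ref{prop:iso}, we \emph{discard} the data with $a_1=\dots=a_t=0$ for which $\mu_1=0$, or $s<t$, or $s=t$ and $\mu_1<\mu_2$.
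\end{setting}

Equation \eqref{eq:n} and condition (U) give three rules. Here $\ell$ is a prime, and an \emph{$\ell$-monomial} is a mixed monomial all of whose $y$-exponents are divisible by $\ell$. For such a monomial, $n_i\equiv\mu_1 \bmod \ell$.
\begin{itemize}
\item[(R1)] A mixed monomial with only one $y$-variable contains an $x$-variable.
\item[(R2)] If $\ell\mid e$, then every $\ell$-monomial contains at least two $x$-variables.
\item[(R3)] If $\ell\nmid\mu_1$, then every $\ell$-monomial contains an $x$-variable. If $\ell\mid\mu_1$, then all but at most one of them contain at least two.
\end{itemize}

\begin{proposition}\label{prop:fourA}
The Fano data in Setting~\ref{set:shape} that are not discarded are those of Classification lists~\ref{list:A} and~\ref{list:series}.
\end{proposition}

\begin{proof}
We solve \eqref{eq:F}; row numbers refer to list~\ref{list:A}. For $q\ge2$, its second inequality says that $\sum k_i-\iota k_j\le(s-1)\mu_2$ holds for every $j$.

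\smallskip\noindent\emph{Case: $q=1$.}
Write $k=6k'$. For $(s,t)=(3,2)$ the condition is that $k_1'$, $k_2'$ and $k_1'+k_2'$ are at most $2$. The shapes $(51)$, $(42)$, $(33)$ give rows 1--3, where the last two need $n_1>0$ by (R2). The shape $(6)\fr$ gives S1.

For $(s,t)=(2,3)$ let $k_1'\ge k_2'\ge k_3'$. The condition is $\sum k_j'-2\min(0,k_3')\le1$, and $n_1\ge0$ implies $k_1'\ge0$. If $k_1'>0$, then $k'=(1,-j,-j)$ with $j\ge0$. If $k_1'=0$, then $k_2'=0$ by (R1), and $k'=(0,0,-1)$, since $k'=0$ is discarded. This gives row 4 and S2.

\smallskip\noindent\emph{Case: $q=2$, $s\ge3$.}
By \eqref{eq:pairs}, (R2) and $\iota\ge1$ there are four shapes. The table gives condition \eqref{eq:F} for each. Together with $n_i\ge0$ and (R1), it leaves the levels in the row indicated.
\[
\begin{array}{ccclc}
s&e&\text{shape}&\text{condition}&\text{row}\\\hline
4&2&(2|2)&k_1,k_2\le6&5\\
3&2&(11|2)&|k_1-k_2|+k_3\le4,\ \ k_1+k_2-k_3\le4&6\\
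3&3&(12|3)&k_i+k_j\le6\ \text{ for } i\ne j&7\\
3&2&(13|4)&k_i+k_j\le8\ \text{ for } i\ne j&8
\end{array}
\]

\noindent\emph{Case: $q=3$, $s\ge3$.}
Here $\mu_2<t\le4$, and there are seven shapes. The divisibility conditions in the table come from (R1) and (R3).
\[
\begin{array}{cclc}
s&\text{shape}&\text{condition}&\text{row}\\\hline
4&(1|1|1)&\sum k_j-2\min k_j\le3&9\\
4&(2|2|2)&\sum k_j-\min k_j\le6,\ \ 2\nmid k_j&10\\
3&(1|1|1)\fr&\sum k_j-3\min k_j\le2&11\\
3&(2|2|2)\fr&\sum k_j-2\min k_j\le4,\ \ 2\nmid k_j&12\\
3&(11|2|2)&|k_1-k_2|+k_3+k_4\le4,\ \ k_1+k_2+|k_3-k_4|\le4&13\\
3&(12|3|3)&\sum k_j-\min k_j\le6&14\\
3&(3|3|3)\fr&\sum k_j-\min k_j\le6,\ \ 3\nmid k_j&\text{S3}
\end{array}
\]
By (R1), a $y$-variable that is the only one in its monomial has positive level, and the solutions can be read off. For row 14, note first that $k_1,k_2\le6-k_3-k_4$ and $k_1+2k_2\ge0$ force $k_3+k_4\le6$.

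\smallskip\noindent\emph{Case: $q\ge2$, $s=2$, $\iota\ge2$.}
The pair $(e,\mu_2)$ is one of $(2,2)$, $(3,3)$, $(2,4)$, $(1,2)$, $(1,3)$, because (R1) excludes $(1,1)$. The Fano condition is $\sum a_j\le1-\kappa\mu_1$. If $\mu_1\ge0$ and the datum is not discarded, then $\mu_1=0$ and $\sum a_j=1$. This is row 15.

Let $w:=-\mu_1>0$, and let $A_i$ be the sum of the $a_j$ over the $y$-variables of $m_i$. By \eqref{eq:n} and (R1), every mixed $m_i$ has $\mu_2A_i>w$. If it contains two or more $y$-variables, then even $(\mu_2-1)A_i\ge w$. Such a monomial exists by (R1) and (R2).

For $(e,\mu_2)=(2,2)$ or $(3,3)$ we get $A_1+A_2\ge2+2w/e>1+\kappa w$, which is impossible. For $(e,\mu_2)=(2,4)$ the number $w$ is even, so $A_i\ge(w+2)/4$, and the Fano condition forces equality. Then $3(w+2)/4\ge w$ gives $w\in\{2,6\}$. For $w=6$, equation \eqref{eq:n} excludes two summands $1$ in $A_i=2$. This is row 16. For $q=3$ we have $A_i\ge(w+1)/\mu_2$ and $\sum A_i\le w+1$. So $\mu_2=3$ and $A_i=(w+1)/3$. Then $2(w+1)/3\ge w$ gives $w=2$, which is row 17.

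\smallskip\noindent\emph{Case: $q\ge2$, $s=2$, $\iota=1$.}
Now $(e,\mu_2)$ is one of $(4,4)$, $(2,6)$, $(1,4)$, and the condition is that any $t-1$ levels have sum at most $\mu_2$. For $q=2$ there is at most one $2$-monomial by (R2). For $q=3$ there are at most two by (R3). This leaves the twelve shapes of S4 to S15 and the five shapes below. In each of the five we may assume $k_3\le k_4$, and \eqref{eq:n} gives $k_3+k_4=2n_2$.

\emph{Shape $(13|22)$, $e=4$.} By (R2) we have $n_1=0$ and $n_2\ge2$. So $k_1=-3k_2$, and $k_1,k_2\le4-2n_2$ forces $k_2=0$ and $n_2=2$. Finally $k_4\le4$. This is row 18.

\emph{Shape $(15|33)$, $e=2$.} From $-5k_2\le k_1\le6$ and $k_2$ even we get $k_2\ge0$. The sum $k_2+k_3+k_4$ is divisible by $6$, so it is $0$ or $6$. If it is $0$, then $k_2=n_2=0$ and $k_1+k_4\le6$. If it is $6$, the other inequalities say $k_1\le\min(k_2,k_3)$. This is row 19.

\emph{Shape $(24|33)$, $e=2$.} By (R2) we have $n_2=0$ and $n_1\ge2$. So the levels are divisible by $6$. The conditions are $k_1,k_2\le6$, $k_1+2k_2\ge6$ and $0\le k_4\le6-k_1-k_2$. This is row 20.

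\emph{Shape $(33|33)$, $e=2$.} Let $n_1\le n_2$. We have $n_1\le\max(k_1,k_2)\le6-2n_2$ and $k_4\le6-2n_1$. Moreover $n_1\equiv n_2\bmod3$, and $n_2>0$ by (U). So $(n_1,n_2)$ is $(0,3)$, $(1,1)$ or $(2,2)$, and each value determines the levels. The last is discarded, and the others give row 21.

\emph{Shape $(13|22|4)$, $e=1$.} By (R3), both $x$-variables occur in $m_2m_3$. So $n_1=0$ and $k_1=-3k_2$. From $k_1,k_2\le4-2n_2-n_3$ we get $2n_2+n_3\le4$. If $\mu_1$ is odd, then $n_2=n_3=k_2=1$. If $\mu_1$ is even, then $n_2=0$ by (R1) and (R3), and $(n_3,k_2)$ is $(2,2)$ or $(4,0)$. The remaining condition is $k_4\le4+2k_2-n_3$. This is row 22.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Theorems~\ref{thm:main} and~\ref{thm:rel} and Propositions~\ref{prop:fourB}, \ref{prop:fourA0} and~\ref{prop:fourA}, the lists consist of exactly the varieties in question. The last column of list~\ref{list:A} counts the choices allowed in Setting~\ref{set:shape}, up to renumbering. The five cases of the preceding proof contribute
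\[
163+64+50+23+68\ =\ 368
\]
data. Together with lists~\ref{list:B} and~\ref{list:A0} we obtain $368+21+17=406$.

By Proposition~\ref{prop:iso} and the discarding rule, a repetition could only occur in type~A with all $a_j=0$, $s=t$ and $\mu_1=\mu_2$. There is one such datum in each of rows 6, 7 and 8, and their relation degrees differ. Finally, list~\ref{list:series} exhibits infinitely many members of each series.
\end{proof}

\section{Classification lists}\label{sec:lists}

The first list holds in every dimension $d\ge4$. The others concern fourfolds with one relation. The notation is that of Construction~\ref{con:types} and Setting~\ref{set:shape}.

\begin{classlist}\label{list:max}
Fano varieties of dimension $d\ge4$ with $d-2$ relations. The points $[P_1],\dots,[P_d]\in\PP^1$ are distinct and otherwise arbitrary. Unless stated otherwise, the $x$-variables have degree $(1,0)$ and all other variables have degree $(0,1)$. The only free variable is $x_1$ in F5.
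{\small
\begin{longtable}{cllc}
\toprule
ID&$m_1,\dots,m_d$&degrees&$-\KKK$\\\midrule
F1&$x_iy_i$ $(1\le i\le d)$&&$(2,2)$\\
F2&$x_1^2y_1$, \ $x_iy_i$ $(2\le i\le d)$&$y_1$: $(-1,1)$&$(1,2)$\\
F3&$x_iy_i^2$ $(1\le i\le3)$, \ $y_iy_i'$ $(4\le i\le d)$&$y_1,\dots,y_d$: $(-1,1)$&$(1,1)$\\
F4&$x_1x_2y_1^2$, \ $z^2$, \ $y_iy_i'$ $(3\le i\le d)$&$y_1$: $(-1,1)$&$(1,2)$\\
F5&$x_0y_0$, \ $z^2$, \ $y_iy_i'$ $(3\le i\le d)$&$y_0$: $(-1,2)$, \ $x_1$: $(1,-1)$&$(1,2)$\\
\bottomrule
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:B}
The $21$ sporadic fourfolds of type~B.
{\small
\begin{longtable}{ccll}
\toprule
$(s,t)$&$(a,b)$&relation&choices for $m$\\\midrule
$(1,4)$&$(1,1)$&$x_0y_0+y_1y_2+y_3y_4$\\
$(1,4)$&$(1,1)$&$x_0^2y_0^2+y_1^3y_2+y_3^3y_4$\\
$(1,4)$&$(2,1)$&$x_0y_0+y_1^2y_2+y_3^2y_4$\\
$(1,4)$&$(3,1)$&$x_0y_0+y_1^3y_2+m$&$y_3^3y_4$, \ $y_3^2y_4^2$\\
$(2,3)$&$(1,1)$&$x_0^2y_0+x_1y_1^3+m$&$x_2y_2^3$, \ $x_2y_2^2y_3$\\
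$(1,3)$&$(1,1)$&$x_0y_0+y_1y_2+z^2$\\
$(1,3)$&$(1,1)$&$x_0^3y_0^3+m+z^2$&$y_1^5y_2$, \ $y_1^4y_2y_3$, \ $y_1^3y_2^2y_3$\\
$(1,3)$&$(2,1)$&$x_0y_0+m+z^3$&$y_1^2y_2$, \ $y_1y_2y_3$\\
$(1,3)$&$(3,1)$&$x_0y_0+m+z^4$&$y_1^3y_2$, \ $y_1^2y_2y_3$\\
$(2,2)$&$(1,1)$&$x_0y_0+y_1y_2+z^2$\\
$(2,2)$&$(1,2)$&$x_0^2y_0+y_1^2y_2+z^3$\\
$(2,2)$&$(1,1)$&$x_0^3y_0+m+z^2$&$x_1^2y_1^3y_2$, \ $x_1x_2y_1^4$, \ $x_1x_2y_1^3y_2$, \ $x_1x_2y_1^2y_2^2$\\
\bottomrule
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:A0}
The $17$ sporadic fourfolds of type~A with $\mu_2=0$. Here $a_j=0$ for $j\ge2$.
{\small
\begin{longtable}{cllc}
\toprule
$(s,t)$&relation&choices for $m$&$a_1$\\\midrule
$(4,2)$&$x_1x_2+x_3x_4+z^2$&&$0,1,2$\\
$(4,2)$&$x_1^2x_2+x_3^2x_4+z^3$&&$0,1$\\
$(4,2)$&$x_1^3x_2+x_3^3x_4+z^2$&&$0,1$\\
$(4,2)$&$x_1^3x_2+x_3^3x_4+z^4$&&$0$\\
$(4,2)$&$x_1^5x_2+m+z^2$&$x_3^5x_4$, \ $x_3^3x_4^3$&$0$\\
$(3,2)$&$m+z_1^2+z_2^3$&$x_1^5x_2$, \ $x_1^4x_2x_3$, \ $x_1^3x_2^2x_3$&$0,1$\\
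$(2,3)$&$x_1^5x_2+z_1^2+z_2^3$&&$0$\\
\bottomrule
\end{longtable}}
\end{classlist}

\begin{classlist}\label{list:A}
The $368$ sporadic fourfolds of type~A with $\mu_2>0$. The relation is the sum of the mixed monomials, plus $z^e$ for $e=2,3,4$, and plus $z_1^2+z_2^3$ for $e=6$. Where no single shape is named, the levels may be assigned to the $y$-variables in any order. The last column gives the number of varieties for each entry separated by a semicolon.
{\small\setlength{\tabcolsep}{3pt}
\begin{longtable}{rccc>{\raggedright\arraybackslash}p{6.6cm}>{\raggedright\arraybackslash}p{2.4cm}}
\toprule
row&$s$&$e$&shape&levels&numbers\\\midrule
1&3&6&$(51)$&$6(0,j)$, $1\le j\le2$; \ $6(1,j)$, $-5\le j\le1$; \ $6(2,j)$, $-10\le j\le0$&3; 23; 67\\
2&3&6&$(42)$&$6(0,j)$, $1\le j\le2$; \ $6(1,j)$, $-1\le j\le1$; \ $6(2,j)$, $-3\le j\le0$&3; 7; 13\\
3&3&6&$(33)$&$6(1,0)$; $6(2,-1)$; $6(1,1)$; $6(2,0)$&2; 2; 5; 5\\
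4&2&6&not $(6)\fr\fr$&$6(0,0,-1)$; \ $6(1,-j,-j)$, $j=0;1;2;3;4;5$&1; 18; 7; 3; 2; 1; 1\\\midrule
5&4&2&$(2|2)$&$(2,2)$, $(2,4)$, $(4,4)$; \ $(2,6)$, $(4,6)$; \ $(6,6)$&3; 4; 3\\
6&3&2&$(11|2)$&$(0,0,2)$, $(0,2,2)$, $(2,2,2)$, $(2,4,2)$; \ $(0,0,4)$; \ $(2,2,4)$, $(4,4,4)$&4; 2; 2\\
7&3&3&$(12|3)$&$3(0,0,1)$, $3(1,0,1)$; \ $3(j,1,1)$, $-2\le j\le1$; \ $3(0,0,2)$&3; 5; 5\\
8&3&2&$(13|4)$&$(6,-2,2)$; \ $(j,2,2)$, $j=-6,-2,6$; \ $(2-4j,6,2)$, $0\le j\le5$; \ $(0,0,4)$, $(4,0,4)$; \ $(4j,4,4)$, $-3\le j\le1$; \ $(j,2,6)$, $j=-6,-2,2$; \ $(0,0,8)$&1; 3; 6; 3; 6; 8; 6\\\midrule
9&4&1&$(1|1|1)$&$(1,1,1)$; \ $(1,1,2)$, $(1,1,3)$, $(1,2,2)$, $(2,2,2)$, $(3,3,3)$; \ $(2,2,3)$&1; 10; 3\\
10&4&1&$(2|2|2)$&$(1,1,1)$; \ $(1,1,3)$, $(1,3,3)$, $(3,3,3)$; \ $(1,1,5)$&1; 6; 3\\
11&3&1&$(1|1|1)\fr$&$(1,1,1,2)$, $(1,1,2,1)$&2\\
12&3&1&$(2|2|2)\fr$&$(1,1,1,-1)$, $(1,1,1,3)$, $(1,1,3,1)$&3\\
13&3&1&$(11|2|2)$&$(-1,1,1,1)$, $(1,3,1,1)$, $(1,1,1,3)$, $(0,0,2,2)$&4\\
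14&3&1&$(12|3|3)$&$(1-3j,4,1,1)$, $0\le j\le3$; \ $(-2,1,1,1)$, $(4,1,1,1)$, $(4,-2,1,1)$; \ $(-2,1,1,4)$, $(1,1,1,4)$; \ $(-4,2,2,2)$, $(-1,2,2,2)$, $(2,-1,2,2)$; \ $(0,0,3,3)$&4; 3; 4; 5; 1\\\midrule
15&2&&any&$(\mu_2,0,\dots,0)$ with $(e,\mu_2)=(2,2)$; $(3,3)$; $(2,4)$; $(1,2)$; $(1,3)$&2; 5; 6; 2; 2\\
16&2&2&any, $\mu_2=4$&$(2,2,-2,-2)$; \ $(2,2,-6,-6)$&2; 2\\
17&2&1&any, $\mu_2=3$&$(1,1,1,-2,-2)$&2\\\midrule
18&2&4&$(13|22)$&$(0,0,0,4)$&1\\
19&2&2&$(15|33)$&$(6,0,0,0)$, $(0,0,-6,6)$; \ all levels with $-5k_2\le k_1\le\min(k_2,k_3)$ and $k_3\le k_4=6-k_2-k_3$, where $k_2=0;2;4;6$, except $(2,2,2,2)$&2; 2; 8; 10; 34\\
20&2&2&$(24|33)$&$6(1,0,0,0)$, $6(0,1,0,0)$, $6(-1,1,0,0)$, $6(-1,1,-1,1)$&4\\
21&2&2&$(33|33)$&$(0,0,0,6)$, $(-2,4,-2,4)$&2\\
22&2&1&$(13|22|4)$&$(-3,1,1,1,1)$, $(-3,1,-3,5,1)$, $(-6,2,-2,2,2)$, $(-6,2,-6,6,2)$, $(0,0,0,0,4)$&5\\
\bottomrule
\end{longtable}}
\end{classlist}

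\begin{classlist}\label{list:series}
The $15$ infinite series of fourfolds. Each consists of all data from Setting~\ref{set:shape} with the given $s$, $e$ and shape that satisfy the stated condition and are not discarded.
{\small
\begin{longtable}{ccccl}
\toprule
ID&$s$&$e$&shape&condition\\\midrule
S1&3&6&$(6)\fr$&$k=6(i,j)$, \ $i\in\{1,2\}$, \ $j\le2-i$\\
S2&2&6&$(6)\fr\fr$&$k=6(1,-j,-j)$, \ $j\ge0$\\
S3&3&1&$(3|3|3)\fr$&$(k_1,k_2,k_3)\in\{(1,1,1),(1,1,4),(2,2,2)\}$, \ $k_4\le6-k_2-k_3$\\
\bottomrule
\end{longtable}}
\noindent For S4 to S15 we have $s=2$, and the condition is that any $t-1$ levels have sum at most $\mu_2$. The last column shows the levels of one member for each $j\ge1$.
{\small
\begin{longtable}{cccl}
\toprule
ID&$e$&shape&examples\\\midrule
S4&4&$(13|13)$&$4(-3j,j,-3j,j)$\\
S5&4&$(112|4)$&$4(-j,-j,j,1)$\\
S6&4&$(13|4)\fr$&$4(0,0,1,-j)$\\
S7&2&$(15|15)$&$6(-5j,j,-5j,j)$\\
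S8&2&$(15|24)$&$6(-5j,j,1-2j,j)$\\
S9&2&$(114|6)$&$6(-2j,-2j,j,1)$\\
S10&2&$(123|6)$&$6(-j,-j,j,1)$\\
S11&2&$(15|6)\fr$&$6(0,0,1,-j)$\\
S12&2&$(33|6)\fr$&$6(0,0,1,-j)$\\
S13&1&$(13|13|4)$&$4(-3j,j,-3j,j,1)$\\
S14&1&$(112|4|4)$&$(1-4j,-3-4j,1+4j,1,1)$\\
S15&1&$(13|4|4)\fr$&$(-3,1,1,1,1-4j)$\\
\bottomrule
\end{longtable}}
\end{classlist}

We close with a comparison to the earlier list for one relation.

\begin{remark}\label{rem:compare}
We use the notation of \cite{BaMa}, where the columns of $Q$ are the generator degrees and $g$ is the relation. For every $a\ge1$, series S3 contains the Fano fourfold with
\[
Q=\begin{bmatrix}1&1&1&a&0&0&-1\\0&0&0&1&1&1&1\end{bmatrix},\qquad
g=T_1T_5^3+T_2T_6^3+T_3^4T_7^3
\]
and $-\KKK=(a+1,1)$. For $a=1$ this is no.~267 of \cite{BaMa}. For $a\ge2$ it does not appear there. Row~5 of list~\ref{list:A} contains the Fano fourfold with
\[
Q=\begin{bmatrix}1&1&1&1&2&1&0\\0&0&0&0&1&1&1\end{bmatrix},\qquad
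g=T_5^2+T_1T_2T_6^2+T_3^3T_4T_7^2
\]
and $-\KKK=(3,1)$. Its relation degree is ample. Its generator degrees lie on four rays with multiplicities $(4,1,1,1)$, a constellation that does not occur in the lists of \cite{BaMa}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge Stud. Adv. Math. 144, Cambridge University Press, 2015.

\bibitem{AHHL} I.~Arzhantsev, J.~Hausen, E.~Herppich, A.~Liendo, \emph{The automorphism group of a variety with torus action of complexity one}, arXiv:1202.4568.

\bibitem{Ba} A.~B\"auerle, \emph{On Fano varieties of low Picard number with torus action}, Dissertation, Universit\"at T\"ubingen, 2024.

\bibitem{BaHa} A.~B\"auerle, J.~Hausen, \emph{On Gorenstein Fano threefolds with an action of a two-dimensional torus}, arXiv:2108.03029.

\bibitem{BaMa} A.~B\"auerle, C.~Mauz, \emph{On locally factorial Fano fourfolds of Picard number two}, arXiv:2402.07169.

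\bibitem{BeHa} F.~Berchtold, J.~Hausen, \emph{Bunches of cones in the divisor class group: a new combinatorial language for toric varieties}, Int. Math. Res. Not. 2004, no.~6, 261--302.

\bibitem{BGS} S.~Boissi\`ere, O.~Gabber, O.~Serman, \emph{Sur le produit de vari\'et\'es localement factorielles ou $\QQ$-factorielles}, arXiv:1104.1861.

\bibitem{FaHaNi} A.~Fahrner, J.~Hausen, M.~Nicolussi, \emph{Smooth projective varieties with a torus action of complexity 1 and Picard number 2}, arXiv:1602.04360.

\bibitem{HaHe} J.~Hausen, E.~Herppich, \emph{Factorially graded rings of complexity one}, in: Torsors, \'etale homotopy and applications to rational points, London Math. Soc. Lecture Note Ser. 405, 2013; arXiv:1005.4194.

\bibitem{HLM} J.~Hausen, A.~Laface, C.~Mauz, \emph{On smooth Fano fourfolds of Picard number two}, Rev. Mat. Iberoam. 38 (2022), 53--93.

\bibitem{HaSu} J.~Hausen, H.~S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. 225 (2010), 977--1012.

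\bibitem{Kl} P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. 35 (1988), 254--266.

\bibitem{LiSu} A.~Liendo, H.~S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013); arXiv:1005.2462.

\end{thebibliography}

\end{document}
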